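\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,tikz}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\sd}{\mathbin{\Delta}}

\title{Short proofs for flip distances between graph orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two perfect matchings of a graph are related by a flip if they differ in a single cycle.
Aichholzer, Cardinal, Huynh, Knauer, M\"utze, Steiner, and Vogtenhuber proved that recognizing pairs at flip distance at most two is \NP-complete in 2-connected bipartite subcubic planar graphs.
We give a simpler proof, which replaces their gadgets and their use of directed Hamiltonicity by one observation: a cubic plane graph is Hamiltonian if and only if two of the three canonical perfect matchings of its flag graph are at flip distance two.
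The proof also gives more, since the resulting graphs are cubic and 3-connected.

The second main result of those authors is a polynomial-time algorithm for shortest sequences of source and sink flips between $c$-orientations.
We include a half-page proof of it, which streamlines a height function argument of Propp and needs neither lattices nor laminar families of cuts.
\end{abstract}

\section{Introduction}

A \emph{flip} is a reversible move between two combinatorial objects of the same kind, and the \emph{flip distance} counts the moves needed to get from one given object to another.
Often this is a distance in the skeleton of a polytope.
For triangulations of a convex polygon the polytope is the associahedron, and Dorfer~\cite{Dor26} recently showed that the distance is \NP-hard to compute.
For perfect matchings, flips of alternating cycles are the edges of the perfect matching polytope~\cite{Chv75}.

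Aichholzer et al.~\cite{ACH} studied flip distances between orientations with prescribed outdegrees, which include perfect matchings of bipartite graphs.
Their central theorem says that distance two is already hard to recognize in planar graphs.
They contrast it with a tractable problem, in which a flip reverses all edges at a source or a sink.
Ito, Kakimura, Kamiyama, Kobayashi, and Okamoto~\cite{IKKKO} independently proved hardness for planar graphs and, separately, for bipartite graphs.
Later work on bipartite graphs established strong inapproximability of the distance~\cite{CS22,LM26} and hardness of the diameter~\cite{NS24}.

The purpose of this note is to simplify the proof of the hardness theorem of~\cite{ACH}.
Section~\ref{sec:results} states the results and compares our arguments with the earlier ones.
The hardness proof is in Section~\ref{sec:pm}, and the tractable problem is treated in Section~\ref{sec:vertex}.

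\section{Problems and main results}
\label{sec:results}

\paragraph{Flip distance between perfect matchings.}
We regard cycles as edge sets and write $\sd$ for symmetric difference.
Let $M$ be a perfect matching of a graph $G$.
A cycle $C$ is \emph{$M$-alternating} if every second edge of $C$ lies in $M$, and \emph{flipping} $C$ produces the perfect matching $M\sd C$.

\begin{problem}
\label{pb:two}
Given perfect matchings $X,Y$ of a graph $G$, can $X$ be turned into $Y$ by at most two flips?
\end{problem}

\begin{theorem}
\label{thm:hard}
Problem~\ref{pb:two} is \NP-complete on 3-connected cubic bipartite planar graphs.
\end{theorem}

This contains \cite[Theorem~2]{ACH}, which is the same statement for 2-connected subcubic bipartite planar graphs.
We are not aware of an earlier proof for the smaller class.

\paragraph{Earlier reductions and the flag graph.}
The plan of our reduction comes from~\cite{ACH,IKKKO}.
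One places a short cycle of $X\sd Y$ at each vertex of a Hamiltonicity instance, so that two trips around a Hamiltonian cycle reverse all the short cycles.
The argument that a trip cannot skip a vertex also appears in~\cite{ACH}.

The difficulty is to make the graph planar and bipartite at the same time.
Ito et al.\ obtain planarity by a reduction from undirected Hamiltonicity, and bipartiteness by a second reduction from directed Hamiltonicity~\cite[Theorems~4.1 and~4.2]{IKKKO}.
Aichholzer et al.\ obtain both by starting from Plesn\'{\i}k's theorem on planar digraphs of degree three~\cite{Ple79}.
They use two kinds of gadget, according to the outdegree of a vertex, and then verify that the cycle they recover respects the directions of the arcs.

We start from the ordinary Hamiltonian cycle problem in a cubic plane graph $H$ and use a standard graph associated with $H$, its \emph{flag graph} or graph-encoded map~\cite{Lin82}.
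The vertices of this graph are the incident triples of a vertex, an edge, and a face of $H$.
Changing one entry of a triple defines three perfect matchings, which together form the edge set.
We let $X$ be the matching that changes the edge, and $Y$ the one that changes the face.
Flag graphs of plane graphs are always cubic, planar, and bipartite.
All vertices of $H$ are treated alike, and there are no arc directions to verify.
The one new step is that a 4-cycle of the flag graph keeps a trip from using an edge of $H$ twice.

\paragraph{Consequences for orientations.}
An \emph{$\alpha$-orientation} has outdegree $\alpha(v)$ at each vertex $v$, and a flip reverses a directed cycle.
A \emph{$c$-orientation} has exactly $c(C)$ forward edges on each cycle $C$, traversed in a fixed direction, and a flip reverses a minimal directed cut.
The translations used in~\cite{ACH} carry Theorem~\ref{thm:hard} over to both.

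\begin{corollary}
Recognizing flip distance at most two is \NP-complete for $\alpha$-orientations of 3-connected cubic bipartite planar graphs, and for $c$-orientations of simple Eulerian plane triangulations.
\end{corollary}

Indeed, direct the edges of a perfect matching from the first color class to the second, and all other edges back.
Then the outdegrees do not depend on the matching, and the alternating cycles are the directed cycles.
The outdegrees determine the number of arcs leaving each vertex set, so planar duality turns these orientations into $c$-orientations and their directed cycles into minimal directed cuts.
The dual of a 3-connected cubic bipartite plane graph is a simple triangulation with even degrees.

\paragraph{Vertex flips.}
Fix a vertex $\top$ of a graph $G$.
A \emph{vertex flip} reverses all edges at a source or sink other than $\top$.
As in~\cite{ACH}, we take $G$ to be connected and the orientations to be acyclic. A remark in Section~\ref{sec:vertex} removes both assumptions.

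\begin{theorem}
\label{thm:poly}
Let $X,Y$ be acyclic $c$-orientations of a connected graph with $n$ vertices, $m$ edges, and a fixed vertex $\top$.
A shortest sequence of vertex flips from $X$ to $Y$ can be found in time $O(nm)$.
In this sequence no vertex is flipped both as a source and as a sink.
\end{theorem}

This contains \cite[Theorems~6 and~10]{ACH}.
The proof there combines an embedding of a distributive lattice, a laminar decomposition into directed cuts, and a recursion on signed weights.
Ours uses a single potential function, and here we claim only a shorter presentation of a known idea.
The distance formula behind it is essentially due to Propp~\cite[Section~2]{Pro}, who assigns a real height function to each orientation by averaging over all $c$-orientations.
We use only the integer difference of two such functions and define it directly, as Zhang and Qian~\cite{ZQ20} do for faces of embedded graphs; see also~\cite{Fel04,ZQZ}.

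\section{Flip distance between perfect matchings}
\label{sec:pm}

Our starting point is the following classical result.

\begin{theorem}[Garey, Johnson, and Tarjan~\cite{GJT76}]
\label{thm:gjt}
The Hamiltonian cycle problem is \NP-complete on simple 3-connected cubic planar graphs.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Flips are reversible, so $X$ and $Y$ are at distance at most two exactly if a common matching $X\sd A=Y\sd B$ is within one flip of each. In other words, there must be an $X$-alternating cycle $A$ and a $Y$-alternating cycle $B$, each possibly empty, with
\begin{equation}
\label{eq:AB}
A\sd B=X\sd Y.
\end{equation}
In particular, the problem lies in \NP.

\medskip\noindent\emph{The construction.}
Let $H$ be a graph as in Theorem~\ref{thm:gjt}, with $n\ge4$ vertices, and compute a plane embedding of it.
To draw its flag graph $G$, turn every edge into a two-lane road and every vertex into a roundabout; see Figure~\ref{fig:flag}.
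Formally, each ordered pair $(u,v)$ of adjacent vertices gives a \emph{tail} $t_{uv}$ and a \emph{head} $h_{uv}$, joined by an edge called a \emph{link}.
Each vertex $v$, with neighbors $u_1,u_2,u_3$ in counterclockwise order, gives a \emph{hexagon}
\[
Q_v=(t_{vu_1},\,h_{u_1v},\,t_{vu_2},\,h_{u_2v},\,t_{vu_3},\,h_{u_3v}).
\]
Let $Y$ consist of the hexagon edges $t_{vu}h_{uv}$, and let $X$ consist of the other hexagon edges.
These are perfect matchings, and $X\sd Y$ is the union of the $n$ hexagons.
The two links of an edge $uv$ of $H$ form, with the $Y$-edges at their ends, a \emph{square} $(t_{uv},h_{uv},t_{vu},h_{vu})$.

The graph $G$ is plane and cubic, and the heads and tails form a bipartition.
It is connected and has no bridge, as each edge lies on a hexagon or a square. Being cubic, it is therefore 2-connected.
We show that $H$ is Hamiltonian if and only if~\eqref{eq:AB} has a solution.

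\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.9,
  tv/.style={circle,draw,fill=black,inner sep=1.7pt},
  hv/.style={circle,draw,fill=white,inner sep=1.7pt}]
\begin{scope}[xshift=-6.5cm]
  \draw (0,0)--(2,0);
  \draw (0,0)--(120:1.2);  \draw (0,0)--(240:1.2);
  \draw (2,0)--+(60:1.2);  \draw (2,0)--+(300:1.2);
  \fill (0,0) circle (2.5pt) node[below right] {$u$};
  \fill (2,0) circle (2.5pt) node[below left] {$v$};
\end{scope}
\foreach \x/\r in {0/0,4/180}{
  \begin{scope}[xshift=\x cm,rotate=\r]
    \foreach \a in {0,120,240}{
      \draw[line width=2pt,red,dashed] (\a-30:1)--(\a+30:1);
      \draw[line width=2pt,blue] (\a+30:1)--(\a+90:1);}
    \foreach \a in {120,240}{
      \draw (\a-30:1)--+(\a:.9);
      \draw (\a+30:1)--+(\a:.9);}
    \draw (-30:1)--+(0:2.268);
  \end{scope}}
\foreach \x/\r in {0/0,4/180}{
  \begin{scope}[xshift=\x cm,rotate=\r]
    \foreach \a in {0,120,240}{
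      \node[tv] at (\a-30:1) {};
      \node[hv] at (\a+30:1) {};}
  \end{scope}}
\node at (0,0) {$Q_u$};        \node at (4,0) {$Q_v$};
\node at (1.2,-.85) {$t_{uv}$}; \node at (2.8,-.85) {$h_{uv}$};
\node at (1.2,.85) {$h_{vu}$};  \node at (2.8,.85) {$t_{vu}$};
\end{tikzpicture}
\caption{An edge of $H$ (left) and the corresponding part of $G$ (right).
Tails are black and heads are white.
Links are thin, $X$ is bold and solid, and $Y$ is bold and dashed.
The face between the two hexagons is the square of $uv$.}
\label{fig:flag}
\end{figure}

\medskip\noindent\emph{From a Hamiltonian cycle to two flips.}
Traverse a Hamiltonian cycle of $H$, and take the link $t_{uv}h_{uv}$ for each step from $u$ to $v$.
These links meet every hexagon in one head and one tail, which divide it into two paths of odd length.
One of the paths begins and ends with an edge of $X$, and the other with an edge of $Y$.
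The links together with the paths of the first kind form an $X$-alternating cycle $A$.
The links together with the paths of the second kind form a $Y$-alternating cycle $B$.
The links cancel in $A\sd B$, and the hexagons remain, so~\eqref{eq:AB} holds.

\medskip\noindent\emph{From two flips to a Hamiltonian cycle.}
Suppose that $A,B$ satisfy~\eqref{eq:AB}.
Then $B$ visits every hexagon.
Otherwise $A$ would contain a hexagon and hence equal it, and $B$ would be the union of the other $n-1\ge3$ hexagons.

Moreover, $B$ uses at most one of the two links of each edge of $H$.
Otherwise, being $Y$-alternating, it would contain the square of that edge and hence equal it, but a square visits only two hexagons.

Thus $B$ uses at least one and at most three links at each hexagon.
A cycle crosses a cut an even number of times, so the number is exactly two.
Hence $B$ passes through every hexagon exactly once, and contracting the hexagons turns $B$ into a Hamiltonian cycle of $H$.
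This proves \cite[Theorem~2]{ACH}.

\medskip\noindent\emph{Connectivity.}
For the stronger statement we check that $G$ is 3-connected.
As $G$ is cubic, it suffices to show that deleting two edges leaves it connected.
If both lie on one hexagon $Q_v$, then $G-V(Q_v)$ is intact and is connected because $H-v$ is, and every vertex of $Q_v$ has a link to it.
Otherwise every hexagon stays connected, and at most one edge of $H$ loses both of its links. That edge is not a bridge of $H$.
\end{proof}

\section{Vertex flip distance between $c$-orientations}
\label{sec:vertex}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Define the \emph{potential} $\varphi\colon V(G)\to\mathbb Z$ of $X$ by $\varphi(\top)=0$ and, for every arc $(u,v)$ of~$X$,
\begin{equation}
\label{eq:pot}
\varphi(u)-\varphi(v)=
\begin{cases}
1&\text{if the arc is reversed in $Y$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
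Around any cycle, the prescribed differences add up to the number of its forward edges in $X$ minus the number in $Y$, which is zero.
So $\varphi$ exists and is unique, and it can be computed along a spanning tree.
We have $|\varphi(v)|<n$ for all $v$, and $\varphi$ vanishes identically exactly if $X=Y$.
We claim that the distance from $X$ to $Y$ is $\|\varphi\|=\sum_v|\varphi(v)|$.

Flipping a source $x\ne\top$ lowers $\varphi(x)$ by one and changes no other value.
Indeed, each arc $(x,v)$ becomes $(v,x)$ and moves to the other case of~\eqref{eq:pot}. So the new potential $\varphi'$ must satisfy $\varphi'(v)-\varphi'(x)=1-(\varphi(x)-\varphi(v))$, and lowering $\varphi(x)$ achieves this.
Likewise, flipping a sink raises its value by one.
Hence at least $\|\varphi\|$ flips are needed.

For the converse, observe that $\varphi$ never increases along an arc.
If $\varphi(v)>0$ for some $v$, walk backwards from $v$. By acyclicity we arrive at a source $x$, and $\varphi(x)>0$.
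If $\varphi(v)<0$, walk forwards and arrive at a sink $x$ with $\varphi(x)<0$.
In either case $x\ne\top$, and flipping $x$ decreases $\|\varphi\|$ by one.
The orientation stays acyclic, since no directed cycle passes through a source or sink.
The claim follows by induction.

The algorithm is therefore to flip any source of positive potential or sink of negative potential until none is left.
It flips each vertex $x$ exactly $|\varphi(x)|<n$ times, always in the same role.
If we maintain the indegrees and a list of the eligible vertices, a flip at $x$ takes time $O(\deg x)$, for a total of $O(nm)$.
\end{proof}

\paragraph{Directed cycles and disconnected graphs.}
The same algorithm works when $X$ has directed cycles.
If it stops before reaching $Y$, then the walk in the proof runs into a directed cycle on which $\varphi$ is nonzero.
The vertices of that cycle can never be flipped, so no flip sequence exists.

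If $G$ is disconnected, we treat the components separately. In a component without $\top$ it suffices to try each vertex as the fixed one.
This is clear if the component has a directed cycle.
Otherwise, count the flips of each vertex as a source minus its flips as a sink.
For any sequence from $X$ to $Y$ these counts solve~\eqref{eq:pot}, so they have the form $\varphi(v)+t$ for one fixed solution $\varphi$ and a constant $t$.
The resulting lower bound $\sum_v|\varphi(v)+t|$ is minimized by a value of $t$ for which some term vanishes, and fixing that vertex attains the bound.

\section{Open problems}

Theorem~\ref{thm:hard} separates distance two from distance at least three.
The much larger gaps of Cardinal and Steiner~\cite{CS22} and of Livanos and Ma~\cite{LM26} are proved for bipartite subcubic graphs without a planarity condition, and we do not know whether they persist in the plane.

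\begin{question}
Can the flip distance between two perfect matchings of a 3-connected cubic bipartite planar graph be approximated within a constant factor in polynomial time?
\end{question}

\end{document}
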